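\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainintro}{Theorem~\ref{main}}
\newtheorem*{keyintro}{Proposition~\ref{key}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\HFL}{HFL}
\DeclareMathOperator{\HFK}{HFK}
\DeclareMathOperator{\CFL}{CFL}
\DeclareMathOperator{\CFK}{CFK}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\title{Cable Links, Sublinks and Link Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
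Binns and Dey characterized the links which share their link Floer homology with the $(n,nm)$-cable of an $L$-space knot $K$, for $m>2g(K)-1$. We give a simpler proof of their theorem, using neither sutured Floer homology nor the Floer homology of dual knots. These are replaced by a short filtration argument: when the link Floer homology of a link is supported near the diagonal, part of $\HFK^-$ of a component can be read off from it directly.
\end{abstract}

\maketitle

\section{Introduction}

Link Floer homology, defined by Ozsv\'ath-Szab\'o~\cite{OSlinks}, extends the knot Floer homology of~\cite{OSknots,Rasmussen} to a multi-graded invariant of oriented links in $S^3$. Computations for cables go back to Hedden~\cite{Hedden} in the case of knots, and Gorsky-Hom~\cite{GH} treated cable links of $L$-space knots. This note concerns the problem of recognizing a cable from its link Floer homology. For $n\geq 1$, write $K_{n,nm}$ for the link formed by $n$ coherently oriented parallel copies of a knot $K$, any two of which have linking number $m$. We give a new proof of the following theorem of Binns-Dey~\cite[Theorem 3.1]{BD}:

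\begin{mainintro}
Let $K$ be a non-trivial $L$-space knot, and let $n\geq1$ and $m>2g(K)-1$. Any link $L$ with $\widehat{\HFL}(L)\cong\widehat{\HFL}(K_{n,nm})$ is isotopic to $K'_{n,nm}$, where $K'$ is an $L$-space knot satisfying $\widehat{\HFK}(K')\cong\widehat{\HFK}(K)$.
\end{mainintro}

There are two things to prove: that $L$ is a cable, and that its companion is an $L$-space knot. For the first we follow Binns-Dey, who find annuli in the exterior of $L$ using the detection of the Thurston norm~\cite[Theorem 1.1]{OSnorm}. For the second, they cut along these annuli and apply three further results. These are Juh\'asz's surface decomposition theorem~\cite[Theorem 1.3]{Jdecomp}, his formula for adding parallel sutures~\cite[Proposition 9.2]{Jpolytope}, and a characterization of $L$-space knots by the rank of the knot Floer homology of their surgery duals. We use none of the three. In their place we have the following:

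\begin{keyintro}
Let $L$ be a link with $n\geq 2$ components and all pairwise linking numbers equal to $m$, and set $c=(n-1)m/2$. Suppose $g$ is an integer such that $\widehat{\HFL}(L)$ is supported in Alexander gradings $v$ with $|v_i-v_j|\leq 1$ and $v_i\leq g+c$ for all $i,j$. Then for each integer $s>g-m$,
\[
\HFK^-_d(L_1,s)\cong\widehat{\HFL}_{d-1}\big(L,(s+c-1,s+c,\dots,s+c)\big).
\]
\end{keyintro}

Its proof takes three paragraphs and needs only the effect of forgetting a component. Since $L$-space knots are exactly the knots whose $\HFK^-$ lies in even Maslov gradings, it passes the $L$-space condition from $K$ to $K'$.

The remaining steps are also short. One application of the Torres formula gives both the size of the framing and the Alexander polynomial of $K'$, for which~\cite{BD} uses a theorem of Hoste~\cite{Hoste} and a cabling formula. The sign of the framing then comes from a single Maslov grading in Proposition~\ref{key}. For odd $n$ this sign cannot be seen in the Conway polynomial; see Remark~\ref{parityremark}.

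Proposition~\ref{key} has several antecedents. Hedden~\cite{Hedden} discovered that the top Alexander gradings of a highly twisted cable knot record the homology of filtered subcomplexes for the companion. For cables of $L$-space knots with $m>2g(K)-1$, the proposition and the vanishing statement in its proof can be extracted from~\cite[Theorems 3 and 5]{GH}. The limit of the link Floer homology of $K_{n,nm}$ as $m\to\infty$ is studied by Alishahi-Gorsky-Liu~\cite{AGL} and Zhang~\cite{Zhang}, and the latter also gives a bordered formula for each $m$. We do not rely on these computations. The idea of using the spectral sequences to sublinks to detect links appears in work of Baldwin-Grigsby~\cite{BG} and Binns-Martin~\cite{BM}.

Section~\ref{background} fixes notation and lists the results we quote. Section~\ref{cables} contains the proofs.

\section{Preliminaries on Link and Knot Floer Homology}\label{background}

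Coefficients are in $\F=\Z/2$. Let $L=L_1\cup\dots\cup L_n$ be an oriented link. Its Alexander gradings are the vectors $v$ with $v_i\in\Z+\frac12\lk(L_i,L-L_i)$, and $\supp(L)$ denotes the set of those with $\widehat{\HFL}(L,v)\neq0$. We write $e_i$ for the standard basis vectors, $\one=(1,\dots,1)$, $\sigma(v)=\sum_i v_i$ and $\N=\{0,1,2,\dots\}$.

Choose an admissible Heegaard diagram for $L$ with basepoints $w_i,z_i$ on $L_i$. Each generator $\mathbf{x}$ has a Maslov grading $M(\mathbf{x})$ and an Alexander grading $A(\mathbf{x})$. The complex $\CFL^-(L)$ of~\cite{OSlinks} is free over $\F[U_1,\dots,U_n]$ on the generators and is filtered by $A$. Its homology is $\F[U]$, with $1$ in grading zero, and the homology of its associated graded complex is $\HFL^-(L)$.

It is convenient to set the variables equal to $1$. Let $C$ be the $\F$-span of the generators, with the differential counting holomorphic disks that avoid every $z_i$ but may cross the $w_i$. This differential does not decrease any $A_i$. We grade $C$ by $M-2\sigma(A)$, which the differential lowers by one. A \emph{box} is a set of Alexander gradings which is a product of intervals, possibly infinite. The generators lying in a box $R$ span a subquotient of $C$, whose homology we call $H(R)$. By definition,
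\begin{equation}\label{boxes}
\widehat{\HFL}_d(L,v)=H_{d-2\sigma(v)}(\{v\}),\qquad \HFL^-_d(L,v)=H_{d-2\sigma(v)}(v+\N^n),
\end{equation}
where in the second case $\mathbf{x}$ stands for $\prod_iU_i^{A_i(\mathbf{x})-v_i}\mathbf{x}$. Filtering by $\sigma(A)$ shows that a box disjoint from $\supp(L)$ is acyclic. Cutting off such boxes one at a time, we obtain
\begin{equation}\label{trim}
H(R)\cong H(R')\quad\text{for boxes $R'\subset R$ with }R\cap\supp(L)\subset R'.
\end{equation}

We will use the following standard properties.

\smallskip
\emph{Forgetting components.} Let $n\geq2$, and fix $i$ and an Alexander grading $u$. Let $u'$ be $u$ with its $i$th entry deleted, and let $\ell=(\lk(L_i,L_j))_{j\neq i}$. Take the generators on the line $u+\Z e_i$, with the differential counting disks that cross no basepoint except $z_i$. By~\cite[Proposition 7.1]{OSlinks}, the homology is two copies of $\widehat{\HFL}(L-L_i,u'-\ell/2)$. In particular, this group vanishes if the line misses $\supp(L)$. Exchanging $w_i$ and $z_i$ reverses $L_i$, which negates $\ell$ and does not change $A_j$ for $j\neq i$. So $H(u+\Z e_i)$ is two copies of $\widehat{\HFL}(L-L_i,u'+\ell/2)$. Together these statements give:
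\begin{equation}\label{line}
H(u+\Z e_i)\neq0\ \Longrightarrow\ \text{some $v\in\supp(L)$ has $v_j=u_j+\lk(L_i,L_j)$ for all $j\neq i$.}
\end{equation}

Similarly $\CFL^-(L)$, filtered only by $A_1-\frac12\lk(L_1,L-L_1)$, is filtered homotopy equivalent to $\CFK^-(L_1)$, preserving Maslov gradings; see~\cite{MO}, or~\cite[Section 3]{GH} for a summary. Filtering the graded piece $A_1=a$ by $A_2+\dots+A_n$ gives a spectral sequence
\begin{equation}\label{ss}
\bigoplus_{v:\,v_1=a}\HFL^-(L,v)\ \Longrightarrow\ \HFK^-\big(L_1,a-\tfrac12\lk(L_1,L-L_1)\big).
\end{equation}
It converges because the complex is finite dimensional in each Maslov grading.

\smallskip
\emph{Symmetries.} We have $\widehat{\HFL}_d(L,v)\cong\widehat{\HFL}_{d-2\sigma(v)}(L,-v)$. Passing to the mirror $\overline{L}$ dualizes the complex, replacing $A$ by $-A$ and $M$ by $1-n-M$; see~\cite[Section 8]{OSlinks}. Hence
\begin{equation}\label{mirror}
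\widehat{\HFL}_d(\overline L,v)\cong\widehat{\HFL}_{2\sigma(v)+1-n-d}(L,v).
\end{equation}

\smallskip
\emph{The Alexander polynomial.} The Euler characteristic of $\widehat{\HFL}(L)$ determines the multivariable Alexander polynomial $\Delta_L$~\cite{OSlinks}. For $n\geq 2$, iterating the Torres formula~\cite{Torres} gives, up to units,
\begin{equation}\label{torres}
(t-1)\Delta_L(t,1,\dots,1)\doteq\Delta_{L_1}(t)\prod_{j=2}^n\big(t^{\lk(L_1,L_j)}-1\big).
\end{equation}

\smallskip
\emph{The Thurston norm.} Let $X$ be the exterior of $L$. Identify $H_2(X,\partial X)$ with $\Z^n$ by intersecting with the meridians, and let $x$ be the Thurston seminorm. If no component of $L$ is a split unknot, then~\cite[Theorem 1.1]{OSnorm} states that
\begin{equation}\label{norm}
x(h)+\sum_i|h_i|=2\max_{v\in\supp(L)}|h\cdot v|.
\end{equation}

\smallskip
\emph{Knots.} For a knot $J$, the homology of $C$ is $\widehat{\HF}(S^3)=\F$, in degree zero, and the extreme points of $\supp(J)$ are $\pm g(J)$~\cite[Theorem 1.2]{OSgenus}. By~\eqref{boxes} and~\eqref{trim}, $\HFK^-(J,s)$ therefore vanishes for $s>g(J)$, equals $\widehat{\HFK}(J,s)\neq0$ for $s=g(J)$, and has rank one for $s\leq-g(J)$. Its Euler characteristic is the sum of the coefficients of the symmetrized polynomial $\Delta_J$ in degrees at least $s$.

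We call $J$ an \emph{$L$-space knot} if its sufficiently large positive surgeries are $L$-spaces. This is the usual definition; \cite[Section 2]{BD} uses an equivalent one. Let $A^-_s\subset\CFK^-(J)$ be the subcomplex of filtration level at most $s$. By the large surgery formula~\cite{OSknots,Rasmussen}, $J$ is an $L$-space knot if and only if $H_*(A^-_s)\cong\F[U]$ for all $s$. In that case $\widehat{\HFK}(J)$ is determined by $\Delta_J$, it has rank at most one in each Maslov grading, and $\widehat{\HFK}(J,g(J))$ lies in Maslov grading zero~\cite[Theorem 1.2]{OSlens}.

\section{Diagonal Support and $(n,nm)$-cables}\label{cables}

Our goal is the following statement, in which isomorphisms preserve the Maslov and Alexander gradings.

\begin{theorem}\label{main}
Let $K$ be a non-trivial $L$-space knot, and let $n\geq1$ and $m>2g(K)-1$. Any link $L$ with $\widehat{\HFL}(L)\cong\widehat{\HFL}(K_{n,nm})$ is isotopic to $K'_{n,nm}$, where $K'$ is an $L$-space knot satisfying $\widehat{\HFK}(K')\cong\widehat{\HFK}(K)$.
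\end{theorem}

The proof rests on the fact that the support of a cable lies near the diagonal. Algebraically, this makes $\HFK^-$ of a component visible in $\widehat{\HFL}$. Topologically, it forces the components to be parallel. We start with the algebra.

\begin{proposition}\label{key}
Let $L$ be a link with $n\geq 2$ components and all pairwise linking numbers equal to $m$, and set $c=(n-1)m/2$. Suppose $g$ is an integer such that
\begin{equation}\label{band}
|v_i-v_j|\leq1\quad\text{and}\quad v_i\leq g+c\qquad\text{for all $v\in\supp(L)$ and all $i,j$.}
\end{equation}
Then for each integer $s>g-m$,
\[
\HFK^-_d(L_1,s)\cong\widehat{\HFL}_{d-1}\big(L,(s+c)\one-e_1\big).
\]
\end{proposition}

\begin{proof}
Set $a=s+c$, and note that the entries of every Alexander grading lie in $c+\Z$. We claim that $\HFL^-(L,v)=0$ whenever $v_i<v_j$ and $v_j\geq a$ for some $i,j$. After filtering the box $v+\N^n$ by $\sum_{k\neq i}A_k$, it is enough to show that each ray $u+\N e_i$ with $u_i=v_i$ and $u_j\geq v_j$ is acyclic. The other points of the line $u+\Z e_i$ have $i$th entry at most $u_j-2$, so they are not in $\supp(L)$. Thus $H(u+\N e_i)\cong H(u+\Z e_i)$ by~\eqref{trim}. This vanishes by~\eqref{line}, since $u_j+m\geq a+m>g+c$. The claim follows.

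The claim applies to every $v$ with $v_1=a$ except $a\one$. So~\eqref{ss} has at most one non-zero summand, and $\HFK^-_d(L_1,s)\cong\HFL^-_d(L,a\one)$.

The claim also applies to $v=a\one-e_1$, so the box $v+\N^n$ is acyclic. The box $a\one+\N^n$ spans a subcomplex of it. The complementary box consists of the points $u$ with $u_1=a-1$ and $u_j\geq a$ for $j\geq 2$, and among these only $v$ can lie in $\supp(L)$. The long exact sequence and~\eqref{trim} give $H_k(a\one+\N^n)\cong H_{k+1}(\{v\})$. By~\eqref{boxes}, this says that $\HFL^-_d(L,a\one)\cong\widehat{\HFL}_{d-1}(L,v)$.
\end{proof}

Cables satisfy the hypothesis of the proposition:

\begin{lemma}\label{cablesupport}
Let $K$ be a knot of genus $g\geq1$, and let $n\geq2$, $m\geq1$ and $c=(n-1)m/2$. Then $K_{n,nm}$ satisfies~\eqref{band}, and its support contains $(g+c)\one-e_1$.
\end{lemma}

\begin{proof}
The $i$th and $j$th components cobound an annulus missing the others, so $x(e_i-e_j)=0$. The $i$th component has a genus $g$ Seifert surface meeting each other component in $m$ points, so $x(e_i)\leq 2g-1+2c$. Now~\eqref{norm} gives~\eqref{band}. The last assertion follows from Proposition~\ref{key} with $s=g$.
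\end{proof}

Next comes the topological step. The strategy, including the choice of homology class, is that of~\cite[Section 3]{BD}.

\begin{proposition}\label{parallel}
Let $L$ be a non-split link with $n\geq2$ components. Suppose that $|v_i-v_j|\leq1$ for all $v\in\supp(L)$ and all $i,j$, and that some point of $\supp(L)$ has an entry greater than $\frac12$. Then $L$ is the $(n,np)$-cable of $L_1$ for some $p\in\Z$.
\end{proposition}

\begin{proof}
By~\eqref{norm}, $x(e_i-e_j)=0$ for all $i,j$, while $x(e_k)>0$ for some $k$. As $x$ is a seminorm, it vanishes exactly on the hyperplane $\sigma=0$. In particular, $ne_1-\one$ is represented by a properly embedded oriented surface whose components have non-negative Euler characteristic.

Let $S$ be a component whose class $h$ is non-zero. Then $x(h)=0$, so $\sigma(h)=0$, and $h$ has at least two non-zero entries. As $S$ has at most two boundary circles, it is an annulus joining the boundary tori of distinct components $L_i$ and $L_j$, and $h=r(e_i-e_j)$. The class of each boundary circle in its torus is non-zero and divisible by $r$. The circles are embedded, so $r=\pm1$. Thus $S$ is an oriented parallelism between longitudes of $L_i$ and $L_j$.

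Regard these disjoint annuli as the edges of a graph on $\{1,\dots,n\}$. The entries of $ne_1-\one=(n-1,-1,\dots,-1)$ sum to zero over each component of the graph, so the graph is connected. Take a spanning tree, and join the tubular neighborhoods of the $L_i$ by thickenings of its annuli. The result is a solid torus $D^2\times S^1$ in which the $L_i$ are coherently oriented circles $\{q_i\}\times S^1$.
\end{proof}

We also need a standard reformulation of the $L$-space condition.

\begin{lemma}\label{even}
A knot $J$ is an $L$-space knot if and only if $\HFK^-(J)$ is supported in even Maslov gradings.
\end{lemma}

\begin{proof}
The module map $H_*(A_s^-)\to H_*(\CFK^-(J))=\F[U]$ is non-zero, because $A_s^-$ contains $U^N\CFK^-(J)$ for large $N$. It is therefore injective if and only if $H_*(A^-_s)\cong\F[U]$. So $J$ is an $L$-space knot exactly when all of these maps are injective, that is, when the spectral sequence from $\HFK^-(J)$ to $\F[U]$ has no non-zero differentials. The differentials have odd degree and $\F[U]$ lies in even gradings, so this happens exactly when $\HFK^-(J)$ lies in even gradings.
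\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $n\geq2$, and set $g=g(K)$ and $c=(n-1)m/2$. By~\eqref{torres}, $\Delta_L\doteq\Delta_{K_{n,nm}}$ is non-zero, so $L$ is non-split. Lemma~\ref{cablesupport} and Proposition~\ref{parallel} show that $L$ is the $(n,np)$-cable of $L_1$ for some $p$. Equation~\eqref{torres} then gives
\[
\Delta_{L_1}(t)(t^p-1)^{n-1}\doteq\Delta_K(t)(t^m-1)^{n-1}.
\]
Dividing by $(t-1)^{n-1}$ and setting $t=1$ shows that $p=\pm m$, and hence that $\Delta_{L_1}=\Delta_K$. Let $L'=L$ if $p=m$, and $L'=\overline{L}$ otherwise. Then $L'=K'_{n,nm}$ for a knot $K'$ with $\Delta_{K'}=\Delta_K$.

By~\eqref{mirror}, $\widehat{\HFL}(L')$ and $\widehat{\HFL}(K_{n,nm})$ have equal rank in every Alexander grading. In particular both links satisfy~\eqref{band}. Since $m\geq2g$, Proposition~\ref{key} yields
\[
\rank\HFK^-(K',s)=\rank\HFK^-(K,s)
\]
for all $s>-g$. This forces $g(K')=g$, so the equality also holds for $s\leq-g$, where both sides are $1$. The Euler characteristics of these groups agree as well, as $\Delta_{K'}=\Delta_K$. By Lemma~\ref{even}, rank equals Euler characteristic for $K$. The same then holds for $K'$, so $\HFK^-(K')$ lies in even gradings and $K'$ is an $L$-space knot. As $L$-space knots with the same Alexander polynomial, $K$ and $K'$ have the same $\widehat{\HFK}$.

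To see that $p=m$, let $v=(g+c)\one-e_1$. Proposition~\ref{key} with $s=g$ shows that $\widehat{\HFL}(L',v)$ and $\widehat{\HFL}(K_{n,nm},v)\cong\widehat{\HFL}(L,v)$ are both non-zero and supported in Maslov grading $-1$. If $p=-m$, then~\eqref{mirror} gives $2\sigma(v)=n-3$. This is impossible, as $\sigma(v)\geq n-1$. Hence $L=K'_{n,nm}$.

When $n=1$ we take $K'=L$, and need only check that it is an $L$-space knot. For each of $K$ and $L$, the complex $C$ is filtered homotopy equivalent to one whose underlying bigraded space is $\widehat{\HFK}(K)$. By symmetry, this space has rank at most one in each degree $M-2A$. The homology is $\F$ in degree zero, which determines the rank of the differential in each degree, and therefore the differential itself. Thus $\HFK^-(L)\cong\HFK^-(K)$ by~\eqref{boxes}, and Lemma~\ref{even} applies.
\end{proof}

\begin{remark}\label{parityremark}
For $n\geq2$, the integral Maslov grading was used only to rule out $p=-m$. As $\sigma(v)$ is always an integer, \eqref{mirror} shows that mirroring shifts the Maslov grading by $n-1$ modulo two. For even $n$, the proof therefore needs only the Maslov grading modulo two. For odd $n$, the Alexander gradings and the Maslov grading modulo two do not distinguish $K_{n,nm}$ from its mirror, so some appeal to the integral grading is necessary. Correspondingly, the comparison of Conway polynomials in~\cite[Section 3]{BD} gives $p^{n-1}=m^{n-1}$, which fixes the sign of $p$ only for even $n$.
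\end{remark}

\end{document}
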